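# Entry–exit at siphon faces with arbitrary feeding: the cyclic feeding conjecture and sharp error terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beldiman and Halanay showed that the passage of a slow–fast mass-action network along a siphon face follows a max-plus recursion, provided the feeding relation is acyclic. They conjectured that acyclicity is unnecessary and asked whether the error is $O(\varepsilon\log\frac1\varepsilon)$. We prove the conjecture, with a necessary correction to its exit hypothesis. The error is $O(\varepsilon\log\frac1\varepsilon)$ for acyclic feeding, but with cycles it can have exact order $\varepsilon^\gamma$ for any rational $\gamma\in(0,1)$. A corrected recursion has error $O(\varepsilon\log\frac1\varepsilon)$ for every feeding relation. We also remove acyclicity from their theorem on relaxation oscillations.

## 1. Setting and previous results

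We use the setting of [BH]. The network has a siphon of $k$ species, with concentrations $z\ge0$. No fast reaction changes the other concentrations $u\in(0,\infty)^m$. In slow time,

$$\varepsilon z'=\sum_r\varepsilon^{p_r}\kappa_r(u)\,z^{y_r}n_r,\qquad u'=f(u,z).\tag{1}$$

Here $p_r=0$ for fast reactions and $p_r=1$ for slow ones. Each $\kappa_r$ is a monomial with positive coefficient, $f$ is polynomial, $y_r\in\mathbb N^k\setminus\{0\}$, and $y_r+n_r\ge0$. We write $|\cdot|$ for the $\ell^1$ norm and put

$$h=\varepsilon\log(1/\varepsilon),\qquad \phi_i=\varepsilon\log z_i .$$

The *linear* reactions, those with $|y_r|=1$, give a Metzler matrix $A^\varepsilon(u)=\Lambda(u)+\varepsilon\Lambda_1(u)$. A linear reaction with reactant $j$ and $n_{ri}>0$, $i\ne j$, is a fast or slow *edge* $j\to i$. The *components* $C$ are the strongly connected components of the fast edges. A *feed* of $C$ is a reaction that produces a species of $C$ and has no reactant in $C$. Feeding is *acyclic* if the relation "$D$ contains a reactant of a feed of $C$" has no cycle. Vectors indexed by components are also read as vectors indexed by species.

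Fix a solution $u_0:[0,T]\to(0,\infty)^m$ of $u_0'=f(u_0,0)$. Let $s_C(\tau)$ be the Perron root of $\Lambda_{CC}(u_0(\tau))$. Given entry values $a_C\in[-\infty,0]$ with $\max a_C=0$, let $\psi$ be the least solution of

$$\psi_C(\tau)=\max\Big\{a_C+\int_0^\tau s_C,\ \sup_{0\le t\le\tau}\ \max_{r\text{ feed of }C}\Big[y_r\cdot\psi(t)+\int_t^\tau s_C\Big]\Big\}.\tag{2}$$

Put $M=\max_C\psi_C$, and let $\tau_{\rm ex}$ be the first positive zero of $M$ (or $T$ if there is none). Let $E=\{C:\psi_C(\tau_{\rm ex})=0\}$. Let $E^*$ consist of those $C\in E$ no feed of which has a reactant in a component of $E$. We assume

**(H)** $s_C(0)<0$ whenever $\psi_C(0)=0$.

An *entering family* is a family of solutions of (1) such that, as $\varepsilon\to0$,

$$|z(0)|\le\rho,\qquad u(0)\to u_0(0),\qquad \varepsilon\log|z_C(0)|\to a_C .$$

Here $\rho>0$ is fixed and sufficiently small, depending on the network, $u_0$ and $a$. Fix $\tau_0\in(0,\tau_{\rm ex})$. The *exit time* $\tau_\varepsilon$ is the first $\tau\in[\tau_0,T]$ with $|z(\tau)|=\rho$ (or $T$ if there is none).

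**Previous results.** The strongest known result in this setting is [BH, Theorem 3.5]. It assumes acyclic feeding and $s_C(0)<0$ for all $C$. It gives $\varepsilon\log|z_C|\to\psi_C$ locally uniformly on $(0,\tau_{\rm ex})$. If moreover $\tau_{\rm ex}<T$ and $s_C(\tau_{\rm ex})>0$ for all $C\in E^*$, it gives $\tau_\varepsilon\to\tau_{\rm ex}$. A rate, $O(\varepsilon)$, is proved there only for irreducible $\Lambda$. The removal of acyclicity is [BH, Conjecture 3.7], the main open problem of that paper.

For one transverse variable the entry–exit relation is classical; see [DS]. Hsu and Ruan [HR] treat diagonal linearisations, and [KKPS] treats two intersecting eigenvalues. Borsotti [Bo] finds exit shifts of order $h$ for linear systems that are direct sums of scalar-plus-nilpotent blocks. Slow limits of irreducible cooperative linear systems are studied in [BLSS, MSS]. Related logarithmic limits occur in adaptive dynamics [CH, CKS], where the feeding, by mutation, is linear.

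## 2. New results

None of the following theorems restricts the feeding relation.

**Theorem A (cyclic feeding).** Assume (H), and take an entering family.

(a) For each $\eta>0$, $\phi\to\psi$ uniformly on $[\varepsilon,\tau_{\rm ex}-\eta]$. Where $\psi_i=-\infty$, this means uniform divergence to $-\infty$. If $\psi(0)=a$, then $\varepsilon\log|z_C|\to\psi_C$ uniformly on $[0,\tau_{\rm ex}-\eta]$.

(b) If $\tau_{\rm ex}<T$ and $s_C(\tau_{\rm ex})>0$ for at least one $C\in E$, then $\tau_\varepsilon\to\tau_{\rm ex}$ and $u(\tau_\varepsilon)\to u_0(\tau_{\rm ex})$.

The exit hypothesis of [BH] implies that of (b) whenever $E^*\neq\emptyset$, which always holds for acyclic feeding. With cycles, $E^*$ can be empty. Their condition on $E^*$ is then vacuous and does not suffice (Example 3). So Theorem A proves the conjecture, with this one necessary correction.

To describe the error, call the strongly connected components of *all* edges, fast and slow, *classes*. Let $\sigma_G^\varepsilon(\tau)$ be the Perron root of $A^\varepsilon_{GG}(u_0(\tau))$ for a class $G$, and put $\sigma_i^\varepsilon=\sigma_G^\varepsilon$ for $i\in G$. Thus $\sigma_G^0=\max_{C\subset G}s_C$.

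The *corrected recursion* is (2) with $s_C$ replaced by $\sigma_G^\varepsilon$, where $G\supset C$. It defines $\psi^\varepsilon$, $M^\varepsilon$ and $\tau_{\rm ex}^\varepsilon$.

Contract each component to a point in the graph of all edges, and delete loops. Let $\gamma$ be the least proportion of slow edges on a directed cycle, with $\gamma=1$ if there is no cycle. Every cycle contains a slow edge, so $\gamma\ge1/k$.

Call the exit *regular* if $\tau_{\rm ex}<T$ and $M'(\tau_{\rm ex}-)>0$. We show in §3 that the second condition holds if $s_C(\tau_{\rm ex})\neq0$ for all $C\in E$. In particular, the transversal exits of [BH] are regular.

**Theorem B (sharp error).** Assume (H). Take an entering family with $u(0)=u_0(0)+O(h)$ and $\varepsilon\log|z_C(0)|=a_C+O(h)$, for example one with a fixed initial point.

(a) For each $\eta>0$, $\phi=\psi^\varepsilon+O(h)$ on $[\varepsilon,\tau_{\rm ex}-\eta]$. If the exit is regular, then

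$$\tau_\varepsilon=\tau^\varepsilon_{\rm ex}+O(h),\qquad u(\tau_\varepsilon)=u_0(\tau_{\rm ex}^\varepsilon)+O(h).$$

(b) The same statements hold for $\psi$ and $\tau_{\rm ex}$, with error $O(h+\varepsilon^\gamma)$. So the error is $O(h)$ if feeding is acyclic, or if every feeding cycle uses a nonlinear feed.

(c) The error in (b) is also $O(h)$ if crossings are *simple*: at each time, at most two components of each class $G$ have $s_C=\sigma_G^0$, and if two do, their derivatives $s_C'$ differ.

(d) The order $h$ in (a) and (b) is attained by an acyclic network. For every rational $\gamma\in(0,1)$, the order $\varepsilon^\gamma$ in (b) is attained.

Theorem C, stated in §7, gives relaxation oscillations for arbitrary feeding.

Since (H) allows species that start exponentially small to have any growth rate, exponentially weak siphon breaking is included. An inflow of rate $e^{-\mu/\varepsilon}$ is a reaction catalysed by an extra constant species with entry value $-\mu$. This gives the floor recursion of [BH, Proposition 7.1] for arbitrary feeding.

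**Method.** Induction along the feeding order, used in [BH], is unavailable, and each turn around a nonlinear cycle multiplies errors. We show instead that (2) is solved exactly in a bounded number of algebraic steps. We take from [BH] the use of left Perron vectors as linear functionals, but apply it to $A^\varepsilon_{GG}$. These vectors degenerate as $\varepsilon\to0$, but their logarithms have total variation $O(\log\frac1\varepsilon)$.

**Conventions.** Constants $K,c>0$ do not depend on $\varepsilon$, which is taken small. Vector inequalities and the addition of scalars to vectors are coordinatewise, and $0\cdot(-\infty)=0$. The relation $x=x'+O(d)$ means $x\le x'+Kd$ and $x'\le x+Kd$. We fix a compact neighbourhood $U\subset(0,\infty)^m$ of $u_0([0,T])$.

## 3. Solving the recursion

A *rule* is a pair $(y_r,i)$ with $n_{ri}>0$. For $x\in[-\infty,\infty)^k$ put

$$F(x)_i=\max\Big\{x_i,\ \max_{\text{rules }(y,i)}y\cdot x\Big\},\qquad \operatorname{cl}=F^k .$$

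Call $x$ *closed* if $F(x)=x$. Closed vectors are constant on classes. There are finite sets $W_i\subset\mathbb N^k$, containing the unit vector $e_i$, with

$$(\operatorname{cl}x)_i=\max_{w\in W_i}w\cdot x .$$

So $\operatorname{cl}$ is monotone, $\operatorname{cl}x\ge x$, and $\operatorname{cl}(x+d)\le\operatorname{cl}x+Kd$ for $d\ge0$.

**Lemma 1.** If $x\le0$, then $\operatorname{cl}x$ is the least closed vector above $x$, and $\max\operatorname{cl}x=\max x$.

*Proof.* We use the standard pruning of derivation trees. Consider trees labelled by species, in which the children of an internal node $i$ form the multiset $y$ of a rule $(y,i)$. Then $F^n(x)_i$ is the largest sum of $x$ over the leaves of such a tree with root $i$ and height at most $n$.

If a label repeats along a branch, replace the upper subtree by the lower one. This only removes leaves, so the sum does not decrease. Hence height less than $k$ suffices, and $F^{k+1}x=F^kx$. Minimality follows from monotonicity. Finally, $y\cdot x\le\max x$ because $x\le0$ and $|y|\ge1$. ∎

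For $\varepsilon>0$ the matrix $A^\varepsilon_{GG}(u_0(\tau))$ is irreducible. Let $\ell_G(\tau)=(\ell_i(\tau))_{i\in G}$ be its positive left Perron vector, with sum $1$. It depends on $\varepsilon$ and is analytic in $\tau$.

**Lemma 2.** There is $J$ such that for each $\varepsilon\in[0,1]$ there is a partition $\mathcal P^\varepsilon$ of $[0,T]$ into at most $J$ intervals, refining $\mathcal P^0$, with these properties on each interval:

- each function $w\cdot\sigma^\varepsilon-\sigma^\varepsilon_i$, $w\in W_i$, is either nonnegative throughout or nonpositive throughout;
- if $\varepsilon>0$, each $\ell_i$ is monotone.

*Proof.* The curve $u_0$ solves a polynomial equation, so it is analytic near $[0,T]$. Perron roots and normalised Perron vectors are semialgebraic functions of the matrix. Hence $w\cdot\sigma^\varepsilon-\sigma_i^\varepsilon$ and $\partial_\tau\ell_i$, as functions of $(\tau,\varepsilon)$, are definable in the o-minimal structure $\mathbb R_{\rm an}$.

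The fibres of a definable set have a uniformly bounded number of connected components [DM]. Apply this to the sets where these functions are positive and where they are negative. Partition $[0,T]$ at the endpoints of the components of the fibres over $\varepsilon$ and over $0$. ∎

Let $t=t_0$, and let $t_1<t_2<\dots$ be the points of $\mathcal P^\varepsilon$ after $t$. Define $X(\tau)=S^\varepsilon_{t,\tau}x$ by

$$X(t)=\operatorname{cl}x,\qquad X(\tau)=\operatorname{cl}\Big(X(t_j)+\int_{t_j}^\tau\sigma^\varepsilon\Big)\quad(t_j<\tau\le t_{j+1}).\tag{3}$$

There are at most $J$ steps. So each coordinate of $S^\varepsilon_{t,\tau}x$ is a maximum of forms $w\cdot x+\beta$, with $w\in\mathbb N^k$ and $|w|,|\beta|\le K$. In particular, $S^\varepsilon_{t,\tau}$ is monotone and Lipschitz, uniformly in $\varepsilon,t,\tau$. For closed $b$, the same bound on the number of steps gives

$$S^\varepsilon_{0,t}b=b+O(t),\qquad S^\varepsilon_{0,\tau}b=S^\varepsilon_{t,\tau}b+O(t).\tag{4}$$

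Call a path $\chi$ a *supersolution* if each $\chi(\tau)$ is closed and $\chi(\tau_2)\ge\chi(\tau_1)+\int_{\tau_1}^{\tau_2}\sigma^\varepsilon$ for $\tau_1\le\tau_2$.

**Proposition 3.** Every supersolution with $\chi(t)\ge x$ satisfies $\chi\ge X$. If $X\le0$ on $[t,t']$, then $X$ is itself a supersolution there. In that case its finite coordinates are Lipschitz, and

$$\max X(\tau)=\max_i\Big(X_i(t_j)+\int_{t_j}^\tau\sigma^\varepsilon_i\Big)\qquad(t_j\le\tau\le\min(t_{j+1},t')).\tag{5}$$

*Proof.* The first claim follows by induction on $j$.

Suppose $X\le0$. Then every argument of $\operatorname{cl}$ in (3) is nonpositive. By Lemma 1, $X(\tau)$ is closed, the second formula in (3) also holds at $\tau=t_j$, and (5) holds. On $[t_j,t_{j+1}]$,

$$X_i(\tau)=\max_{w\in W_i}\Big(w\cdot X(t_j)+\int_{t_j}^\tau w\cdot\sigma^\varepsilon\Big).$$

Since $X(t_j)$ is closed, $w\cdot X(t_j)\le X_i(t_j)$. So a term with $w\cdot\sigma^\varepsilon\le\sigma_i^\varepsilon$ on the interval is dominated by the term $w=e_i$. By Lemma 2, every other term has derivative at least $\sigma^\varepsilon_i$ throughout. Hence $X_i-\int\sigma_i^\varepsilon$ is nondecreasing. ∎

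**Corollary 4.** Under (H), $\psi(\tau)=S^0_{0,\tau}a$ on $[0,\tau_{\rm ex}]$, and $\psi^\varepsilon(\tau)=S^\varepsilon_{0,\tau}a$ on $[0,\tau^\varepsilon_{\rm ex}]$. Both exit times are bounded below by a positive constant. Moreover, on $[0,\tau_{\rm ex}]$,

$$S^\varepsilon_{0,\tau}a=\psi(\tau)+O(D_\varepsilon),\qquad D_\varepsilon:=\sum_G\int_0^T|\sigma_G^\varepsilon-\sigma_G^0|.\tag{6}$$

*Proof.* Let $X=S^0_{0,\cdot}a$, and work on an interval $[0,t']$ where $X\le0$. Since $X$ is a supersolution and $\sigma^0_G\ge s_C$ for $C\subset G$, the right side of (2) evaluated at $X$ is at most $X$. The Knaster–Tarski theorem gives $\psi\le X\le0$.

Conversely, $\psi$ is closed. For feeds this follows from (2). Any other rule $(y,i)$ has a reactant in the component of $i$, and $y\cdot\psi\le\psi_i$ because $\psi\le0$. So $\psi$ is constant on each class $G$. By (2), it grows there at least at each rate $s_C$, $C\subset G$. These rates are analytic, so time splits into finitely many intervals on each of which one of them is largest. Thus $\psi$ is a supersolution, and $\psi\ge X$. The same argument identifies $\psi^\varepsilon$. In particular, $\psi(0)=\operatorname{cl}a$.

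On a fixed short interval $(0,\theta]$, the coordinates with $\psi_i(0)<0$ stay negative, by (4). The others have $\sigma_i^\varepsilon<0$, by (H). Induction in (3), with Lemma 1, gives $S^\varepsilon_{0,\tau}a<0$ on $(0,\theta]$ for all small $\varepsilon\ge0$. The path (3) is continuous as long as it is nonpositive, so the identification extends to the first zero of its maximum.

Since $\mathcal P^\varepsilon$ refines $\mathcal P^0$, we may also compute $\psi$ by (3) with rates $\sigma^0$ and partition $\mathcal P^\varepsilon$. Comparing the at most $J$ steps gives (6). ∎

Suppose $\tau_{\rm ex}<T$. By (5), $M'(\tau_{\rm ex}-)$ exists and equals $s_C(\tau_{\rm ex})$ for some $C\in E$. It is nonnegative, since $M<0$ just before $\tau_{\rm ex}$. This proves the criterion for regularity in §2. It also shows that a regular exit satisfies the hypothesis of Theorem A(b).

## 4. Trajectories near the face follow formula (3)

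When $|z|\le1$, put $\hat\phi=\operatorname{cl}\phi$. This vector is closed, and $\max\hat\phi=\max\phi$.

**Lemma 5 (short times).** Suppose $u\in U$ and $|z|\le1$ on $[t,\tau]$. Then:

(a) $\phi(\tau)\ge\phi(t)-K(\tau-t)$;

(b) $\hat\phi(\tau)=\hat\phi(t)+O(\tau-t+\varepsilon)$;

(c) $\phi(\tau)=\hat\phi(\tau)+O(h)$ if $\tau\ge t+\varepsilon$.

*Proof.* A reaction that consumes $i$ has $i$ as a reactant. So $\varepsilon z_i'\ge-Kz_i$, which gives (a). Applying $\operatorname{cl}$ gives the lower bound in (b).

For the upper bound, put $b=\hat\phi(t)$ and number the species so that $b_1\ge\dots\ge b_k$. Let $Y_j=z_j+\dots+z_k$. We show by induction on $j$ that

$$\varepsilon\log Y_j(\tau)\le b_j+K_j(\tau-t+\varepsilon).$$

Initially $Y_j(t)\le ke^{b_j/\varepsilon}$. Consider a rule $(y,i)$ with $i\ge j$. If it has a reactant of index at least $j$, then $z^y\le Y_j$. Otherwise the induction hypothesis applies to all its reactants, and $y\cdot b\le b_i\le b_j$. Hence

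$$\varepsilon Y_j'\le KY_j+K\exp\big[(b_j+K(\tau-t+\varepsilon))/\varepsilon\big].$$

Gronwall's inequality completes the induction. Applying $\operatorname{cl}$ proves (b).

For each rule $(y,i)$ we have $\varepsilon z_i'\ge-Kz_i+c\varepsilon z^y$. Together with (a), this gives $\phi(t'+\varepsilon/k)\ge F(\phi(t'))-Kh$ on any subinterval $[t',t'+\varepsilon/k]$. Iterating $k$ times gives $\phi(\tau)\ge\hat\phi(\tau-\varepsilon)-Kh$. Now (c) follows from (b) and $\phi\le\hat\phi$. ∎

The next proposition is the main estimate. It needs no assumption on stability, spectral gaps or entry values.

**Proposition 6.** There are constants $N,K,\omega_0$ with the following property. Let $h\le\omega\le\omega_0$. Suppose $|u-u_0|\le\omega$ and $|z|\le e^{-N\omega/\varepsilon}$ on $[t,t']\subset[0,T]$. Then on this interval

$$S^\varepsilon_{t,\tau}\phi(t)-K\omega\ \le\ \hat\phi(\tau)\ \le\ S^\varepsilon_{t,\tau}\phi(t)+K\omega .$$

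*Proof.* We take $N\ge k+1$, so that $|z|\le\varepsilon^{k+1}$. All other constants are independent of $N$, which is fixed in Step 3. Write $\sigma=\sigma^\varepsilon$.

*Step 1: one scalar for each class.* Put $A=A^\varepsilon_{GG}(u_0(\tau))$. The eigenvector equation gives

$$\sum_{i\in G\setminus\{j\}}\ell_iA_{ij}=(\sigma_G-A_{jj})\ell_j\le K\ell_j .\tag{7}$$

On an edge $j\to i$ we have $A_{ij}\ge c\varepsilon$, so $\ell_j\ge c\varepsilon\ell_i$. Strong connectivity gives $\ell_j\ge c\varepsilon^{k-1}\ge\varepsilon^k$. Thus $Z_G=\ell_G\cdot z_G$ satisfies

$$\varepsilon^k|z_G|\le Z_G\le\max_{i\in G}z_i .\tag{8}$$

Replacing $u_0$ by $u$ changes the diagonal entries of $A$ by $O(\omega)$, and multiplies the other entries by $1+O(\omega)$. By (7), it changes $\ell_GAz_G$ by $O(\omega)Z_G$. Nonlinear reactions with a reactant in $G$ contribute at most $K|z||z_G|\le K\varepsilon Z_G$ in absolute value. Therefore

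$$|\varepsilon Z_G'-\sigma_GZ_G-R_G|\le\beta Z_G,\qquad \beta:=K\omega+\varepsilon\sum_{i=1}^k|(\log\ell_i)'| .\tag{9}$$

Here $R_G$ collects the reactions with no reactant in $G$. It satisfies $0\le R_G\le K\sum z^y$, where the sum is over the *external rules* of $G$: the rules $(y,i)$ with $i\in G$ and no reactant in $G$.

Each $\log\ell_i$ takes values in $[-k\log\frac1\varepsilon,0]$ and is monotone on each of at most $J$ intervals. Hence

$$\int_0^T\beta\le K\omega+k^2Jh\le K\omega .\tag{10}$$

*Step 2: lower bound.* Drop $R_G$ and integrate (9). By (8) and (10), and since $\hat\phi$ is constant on classes,

$$\hat\phi(\tau_2)\ge\phi(\tau_1)+\int_{\tau_1}^{\tau_2}\sigma-K\omega\qquad(t\le\tau_1\le\tau_2\le t').$$

We may replace $\phi(\tau_1)$ by $\hat\phi(\tau_1)$. If $\tau_2\le\tau_1+\varepsilon$, this is Lemma 5(b). Otherwise, start from $\tau_1+\varepsilon$ and use Lemma 5(b),(c). Since $\hat\phi(\tau_2)$ is closed, it follows that

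$$\operatorname{cl}\Big(\hat\phi(\tau_1)+\int_{\tau_1}^{\tau_2}\sigma\Big)\le\hat\phi(\tau_2)+K\omega .$$

Applying this to the at most $J$ steps of (3) proves the lower bound.

*Step 3: upper bound.* The edges between distinct classes form an acyclic graph. If there are $n$ classes, choose integers $\pi_G\in[n+1,2n]$ that strictly decrease along these edges. Every external rule of $G$ then satisfies

$$y\cdot\pi\ge\pi_G+1 .\tag{11}$$

For nonlinear rules this holds because $y\cdot\pi\ge2n+2$.

For a constant $B$, set

$$\chi(\tau)=S^\varepsilon_{t,\tau}\big(\phi(t)+2nB\omega\big),\qquad \bar Z_G=\exp\frac1\varepsilon\Big(\chi_G+\int_t^\tau(\beta+\varepsilon)-B\omega\pi_G\Big).$$

Suppose for now that $\chi\le0$ on $[t,t']$. By Proposition 3, $\chi$ is a supersolution. In particular it is constant on classes, so $\chi_G$ is defined. By (8), $Z_G(t)\le\bar Z_G(t)$.

Let $G(j)$ be the class of $j$. For an external rule of $G$, closedness of $\chi$, (10) and (11) give

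$$\prod_j\big(\varepsilon^{-k}\bar Z_{G(j)}\big)^{y_j}\le e^{(K_1-B)\omega/\varepsilon}\,\bar Z_G ,$$

with $K_1$ independent of $B$. Take $B=K_1+2$. The right side is then at most $\varepsilon^2\bar Z_G$. Also $\varepsilon\bar Z_G'\ge(\sigma_G+\beta+\varepsilon)\bar Z_G$ almost everywhere. So $\bar Z$ is an upper solution of the cooperative system

$$\varepsilon Y_G'=(\sigma_G+\beta)Y_G+K\sum_{\text{external rules of }G}\ \prod_j\big(\varepsilon^{-k}Y_{G(j)}\big)^{y_j}.$$

By (8) and (9), $Z$ is a lower solution. Kamke's comparison principle gives $Z\le\bar Z$, and hence $\phi\le\chi+K\omega$. Applying $\operatorname{cl}$ and the Lipschitz bound for $S^\varepsilon$ gives the upper bound.

It remains to ensure $\chi\le0$. By Step 2,

$$\chi\le S^\varepsilon_{t,\tau}\phi(t)+K\omega\le\hat\phi+K_2\omega\le(K_2-N)\omega .$$

So $N=\max(k+1,K_2)$ suffices. ∎

## 5. The size of the correction

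**Lemma 7.** We have $D_\varepsilon=O(\varepsilon^\gamma)$. If crossings are simple, then $D_\varepsilon=O(h)$.

*Proof.* Since $A^\varepsilon\ge\Lambda-K\varepsilon I$ entrywise, $\sigma_G^\varepsilon\ge\sigma_G^0-K\varepsilon$. So only upper bounds are needed.

For the first we use a diagonal scaling, as in the max-algebraic theory of Perron roots [ABG]. Give an edge of the contracted graph the length $p-\gamma$, where $p=1$ if it is slow and $p=0$ if it is fast. No cycle has negative length. Let $q_D$ be the least length of a path starting at $D$, the empty path included. Then $p+q_C-q_D\ge\gamma$ for each edge $D\to C$.

Let $l_C$ be the normalised left Perron vector of $\Lambda_{CC}(u_0(\tau))$. Its entries are bounded below uniformly in $\tau$. The positive row vector $v=(\varepsilon^{q_C}l_C)_{C\subset G}$ therefore satisfies

$$vA^\varepsilon_{GG}\le(\sigma_G^0+K\varepsilon^\gamma)v .$$

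Hence $\sigma^\varepsilon_G\le\sigma_G^0+K\varepsilon^\gamma$.

Now let crossings be simple. The times at which two components attain $\sigma_G^0$ form a closed discrete set, hence a finite one. Let $d(\tau)$ be the distance to this set, with $d=1$ if it is empty. Suppose $g=\sigma_G^\varepsilon-\sigma_G^0>0$. Since $\det(\sigma_G^\varepsilon I-A^\varepsilon_{GG})=0$ and $\Lambda_{GG}$ is block triangular,

$$K\varepsilon\ge|\det(\sigma_G^\varepsilon I-\Lambda_{GG})|\ge c\prod_{C\subset G}(g+\sigma_G^0-s_C)\ge c\,g(g+d).$$

The middle inequality holds because the other eigenvalues of each irreducible block have real part at most $s_C-c$. The last uses simplicity of the crossings. Thus $g\le K\min(\sqrt\varepsilon,\varepsilon/d)$, whose integral is $O(h)$. ∎

## 6. Proofs of Theorems A and B

### Entry

Let $a_i^\varepsilon$ be the maximum of $\phi_j(0)$ over the component of $i$. Then $a^\varepsilon\to a$ and $\hat\phi(0)=\operatorname{cl}a^\varepsilon\to\psi(0)$.

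Put $I=\{i:\psi_i(0)=0\}$. By (H), the Metzler matrix $\Lambda_{II}(u_0(0))$ is Hurwitz. So there is a row vector $\varpi>0$ with $\varpi\Lambda_{II}(u_0(0))=-(1,\dots,1)$.

Choose a small fixed $\theta\in(0,\tau_0]$. On $[0,\theta]$, as long as $|z|$ is below a small constant, $u$ stays near $u_0(0)$. Lemma 5(b) then gives $z_i\le e^{-c/\varepsilon}$ for $i\notin I$, and so

$$\varepsilon(\varpi\cdot z_I)'\le-\tfrac12|z_I|+Ke^{-c/\varepsilon}.$$

For small $\rho$, continuation yields

$$|z(\tau)|\le K\rho e^{-c\tau/\varepsilon}+Ke^{-c/\varepsilon}\qquad(0\le\tau\le\theta).\tag{12}$$

In particular $\int_0^\theta|z|=O(\varepsilon)$. By Gronwall's inequality, there is $K_0\ge1$ such that

$$|u-u_0|\le\omega:=K_0\big(h+|u(0)-u_0(0)|\big)$$

on $[0,\theta]$, and afterwards for as long as $|z|\le\varepsilon$. Note that $\omega\to0$.

By (12), $|z|<e^{-N\omega/\varepsilon}\le\varepsilon$ on $[t_-,\theta]$ for some $t_-=O(\omega)$. Let $t_+$ be the first later time with $|z|=e^{-N\omega/\varepsilon}$, or $T$ if there is none. Then $t_+\le\tau_\varepsilon$.

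Apply Lemma 5(b) on $[0,t_-]$ and Proposition 6 on $[t_-,t_+]$. With (4), this gives

$$\hat\phi(\tau)=S^\varepsilon_{0,\tau}a^\varepsilon+O(\omega)\qquad(0\le\tau\le t_+).\tag{13}$$

By Lemma 5(c), the same holds for $\phi$ on $[\varepsilon,t_+]$.

### Proof of Theorem A

Recall that each coordinate of $S^\varepsilon$ is a maximum of affine forms with bounded coefficients and nonnegative integer slopes. By this, (6) and Lemma 7, the right side of (13) tends to $\psi$ uniformly on $[0,\tau_{\rm ex}]$. This includes the coordinates with limit $-\infty$.

If $t_+<T$, then $\max\hat\phi(t_+)=O(\omega)$. But $t_+\ge\theta$, and $M$ is bounded away from $0$ on $[\theta,\tau_{\rm ex}-\eta]$. Hence $\liminf t_+\ge\tau_{\rm ex}$, which proves the first claim of (a).

On $[0,\varepsilon]$, Lemma 5 gives $\phi(0)-K\varepsilon\le\phi\le\hat\phi(0)+K\varepsilon$. This proves the claim for $\psi(0)=a$.

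For (b), let $C$ be any component with $s_C(\tau_{\rm ex})>0$. Let $l$ be the left Perron vector of $\Lambda_{CC}(u_0(\tau_{\rm ex}))$. Take $\tau\le\tau_\varepsilon$ in a small fixed neighbourhood of $\tau_{\rm ex}$. Then $u(\tau)$ is close to $u_0(\tau_{\rm ex})$, since $u'$ is bounded, and $|z|\le\rho$. Feeds are nonnegative, so

$$\varepsilon(l\cdot z_C)'\ge\tfrac12s_C(\tau_{\rm ex})\,l\cdot z_C .$$

Consequently, for $i\in C$,

$$\tau_\varepsilon\le\tau+K\big(|\phi_i(\tau)|+\varepsilon\big),\tag{14}$$

provided the right side lies in the same neighbourhood.

Take such a component $C$ in $E$, and $\tau=\tau_{\rm ex}-\eta$. By (a), $|\phi_i(\tau)|\le K\eta+o(1)$. So $\limsup\tau_\varepsilon\le\tau_{\rm ex}+K\eta$ for every small $\eta$. Together with $\tau_\varepsilon\ge t_+$, this gives $\tau_\varepsilon\to\tau_{\rm ex}$. The limit of $u(\tau_\varepsilon)$ follows because $u'$ is bounded. ∎

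### Proof of Theorem B(a)–(c)

Now $\omega=O(h)$ and $a^\varepsilon=a+O(h)$. By Corollary 4 and Lemma 7, $\liminf\tau^\varepsilon_{\rm ex}\ge\tau_{\rm ex}$. Put $t_*=\min(t_+,\tau_{\rm ex}^\varepsilon)$. Then (13) gives

$$\phi=\psi^\varepsilon+O(h)\quad\text{on }[\varepsilon,t_*].\tag{15}$$

With (6) and Lemma 7, this proves all the claims about $\phi$.

Suppose the exit is regular. Call a class *growing* if $\sigma_G^0(\tau_{\rm ex})>0$. Choose $c>0$ so that $M'(\tau_{\rm ex}-)$ and all these positive rates exceed $3c$. Fix $\eta$ so small that

$$M(\tau_{\rm ex}-\eta)-M(\tau_{\rm ex}-2\eta)>2c\eta,\tag{16}$$

and so that, for $|\tau-\tau_{\rm ex}|\le2\eta$ and small $\varepsilon\ge0$, growing classes have $\sigma^\varepsilon_G\ge2c$ and all others have $\sigma_G^\varepsilon\le c$. We work in this window, up to time $\tau_{\rm ex}^\varepsilon$.

Let $M_+^\varepsilon$ be the maximum of $\psi^\varepsilon$ over the growing classes. It is finite, because some component of $E$ lies in a growing class. It increases at rate at least $2c$.

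By (5), $(M^\varepsilon)'\le c$ almost everywhere on the set where $M^\varepsilon>M_+^\varepsilon$. So once $M^\varepsilon-M^\varepsilon_+$ vanishes, it stays zero. It does vanish somewhere in $[\tau_{\rm ex}-2\eta,\tau_{\rm ex}-\eta]$, by (16) and (6). Thus from $\tau_{\rm ex}-\eta$ on,

$$M^\varepsilon=M_+^\varepsilon,\qquad (M^\varepsilon)'\ge2c.\tag{17}$$

This includes the case $\varepsilon=0$, where $M^0=M$.

At time $\min(\tau_{\rm ex},\tau^\varepsilon_{\rm ex})$, one of $M$ and $M^\varepsilon$ is zero and the other is $O(D_\varepsilon)$. By (17),

$$\tau_{\rm ex}^\varepsilon=\tau_{\rm ex}+O(D_\varepsilon).\tag{18}$$

Next, $M^\varepsilon(t_*)=O(h)$. This is clear if $t_*=\tau^\varepsilon_{\rm ex}$, and otherwise follows from (15) and the definition of $t_+$. By (17), $t_*=\tau_{\rm ex}^\varepsilon+O(h)$.

By (15) and (17), some growing class has $\phi_i(t_*)=O(h)$ for all its species. It contains a component with $s_C(\tau_{\rm ex})>0$. So (14) gives $t_*\le\tau_\varepsilon\le t_*+Kh$. Finally, $u(t_*)=u_0(t_*)+O(h)$ and $u'$ is bounded. This proves (a). Parts (b) and (c) follow from (18) and Lemma 7. ∎

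### Examples, and proof of Theorem B(d)

In all three examples, a slow inflow gives $u=1+\tau$, we take $T=3$, and $z(0)>0$ is fixed.

**Example 1 (fractional powers).** Give each of $k\ge2$ species the fast reactions $U+X_i\to U+2X_i$ and $X_i\to0$, with rate constants $1$ and $2$. Add the reactions $X_i\to X_i+X_{i+1}$, with indices modulo $k$ and rate constants $1$. Let exactly $q$ of these be slow, where $1\le q<k$.

Then $\gamma=q/k$, every $s_C$ equals $\tau-1$, and the exit $\tau_{\rm ex}=2$ is regular. There is one class, with $\sigma^\varepsilon=\tau-1+\varepsilon^{q/k}$. Theorem B(a) gives

$$\tau_\varepsilon=2-2\varepsilon^{q/k}+O(h).$$

**Example 2 (the logarithm).** In Example 1 take $k=2$, and replace the cycle by the single fast reaction $X_1\to X_1+X_2$. This is the Jordan block mechanism of [Bo]. Here $\tau_{\rm ex}^\varepsilon=\tau_{\rm ex}=2$, while

$$|z(\tau)|=e^{(\tau^2/2-\tau)/\varepsilon}\big(|z(0)|+z_1(0)\tau/\varepsilon\big).$$

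So $\tau_\varepsilon=2-h+O(\varepsilon)$. This completes the proof of Theorem B. ∎

**Example 3 (the exit hypothesis must be corrected).** Join two species by slow reactions $X_1\rightleftharpoons X_2$. Give both the fast per-capita rate $\lambda(u)$, where

$$\int_0^\tau\lambda(1+t)\,dt=\tau(\tau-1)^2(\tau-2).$$

Any polynomial $\lambda$ is realised by birth and death reactions catalysed by $U$. Here $s_C(0)=-2$, $\tau_{\rm ex}=1$ and $E^*=\emptyset$. But $\varepsilon|z|'=\lambda|z|$, so $|z(0)|=\rho/2$ gives $\tau_\varepsilon\to2$.

## 7. Relaxation oscillations

Let $m=1$. The layer equation is $\dot z=P(z,u)$, where $P$ is the sum of the fast terms in (1). Assume the following.

**(C1)** There is a curve $z=\zeta(u)>0$, $u_F\le u\le u_1$, of zeros of $P$, on which $f<0$. For $u>u_F$ the matrix $D_zP$ is Hurwitz on it. At $u_F$ there is a nondegenerate fold: zero is a simple eigenvalue, the other eigenvalues have negative real part, and the null vectors satisfy $l_F\cdot D_z^2P(r_F,r_F)\neq0$ and $l_F\cdot\partial_uP\neq0$.

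**(C2)** The layer orbit leaving the fold, the *drop*, converges to $z=0$ inside the open orthant, and $\Lambda(u_F)$ is Hurwitz.

**(C3′)** The hypothesis of Theorem A(b) holds for $u_0(0)=u_F$ and $a=0$. With $u_{\rm out}=u_0(\tau_{\rm ex})$, we have $u_F<u_{\rm out}<u_1$ and $f(u,0)>0$ on $[u_F,u_{\rm out}]$.

**(C4′)** For some $\rho_1>0$, every *rising orbit* converges to $\zeta(u_{\rm out})$. A rising orbit is a nonzero layer solution at $u_{\rm out}$ which, for all times $t\le0$, lies in $\{z\ge0:\ |z|\le\rho_1,\ z_D=0\text{ for }D\notin E\}$.

Let $\mathcal B$ be a small closed ball in a section transverse to the branch, centred at a branch point with $u_F<u<u_{\rm out}$.

**Theorem C.** For small $\varepsilon$, exactly one periodic orbit meets $\mathcal B$. It attracts every trajectory through $\mathcal B$, and its nontrivial Floquet multipliers are $O(e^{-c/\varepsilon})$. Its extreme values of $u$ tend to $u_F$ and $u_{\rm out}$, and its period tends to

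$$\int_{u_F}^{u_{\rm out}}\Big(\frac1{f(u,0)}+\frac1{|f(u,\zeta(u))|}\Big)\,du .$$

As $\varepsilon\to0$, it accumulates only on the branch, the drop, the face segment and the rising orbits. If the rising orbit is unique, it converges to the resulting singular cycle in the Hausdorff distance.

Theorem 4.2 of [BH] also assumes acyclic feeding, with $s_C(\tau_{\rm ex})>0$ on $E^*$ and $s_C(\tau_{\rm ex})<0$ on $E\setminus E^*$. It requires convergence to $\zeta(u_{\rm out})$ from all small points supported on $E$ and nonzero on $E^*$.

These assumptions imply (C3′) and (C4′). Indeed, positive coordinates stay positive, so a rising orbit that vanishes on $E^*$ at time $0$ is supported on $E\setminus E^*$ at all earlier times. For small $\rho_1$, a positive linear functional then decays exponentially along it. This contradicts its boundedness in backward time.

In [BH] the derivative of the face passage is bounded in logarithmic coordinates with constant weights. As noted there, such weights do not exist for nonlinear cycles. We use the trajectory's own logarithms as weights.

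**Lemma 8.** Suppose $z>0$, $|z|\le1/e$ and $u\in U$ on $[0,\tau]$. For a solution $(\delta z,\delta u)$ of the variational equation, put

$$\nu_i=\log(1/z_i),\qquad v_i=\frac{\delta z_i}{z_i\nu_i},\qquad V=\max(|v_1|,\dots,|v_k|,|\delta u|).$$

Then

$$V(\tau)\le V(0)\exp\Big(K\tau+\frac K\varepsilon\int_0^\tau\frac{dt}{\log(1/|z(t)|)}\Big).$$

*Proof.* Fix $i$. Put $x_r=y_r\cdot\nu-\nu_i$ and $\Theta_r=n_{ri}\varepsilon^{p_r}\kappa_r(u)e^{-x_r}$. Then $\varepsilon(\log z_i)'=\sum_r\Theta_r$, and the variation of $\log z_j$ is $\nu_jv_j$. Differentiation gives

$$\varepsilon\nu_iv_i'=\sum_r\Theta_r\Big[\sum_jy_{rj}\nu_jv_j-\nu_iv_i+v_i+(\partial_u\log\kappa_r)\,\delta u\Big].$$

Suppose $v_i=V$; the case $v_i=-V$ is symmetric.

If $n_{ri}>0$, the bracket is at most $(x_r+K)V$. If $n_{ri}<0$, then $y_r-e_i\ge0$, so the bracket has absolute value at most $(x_r+K)V$. The function $e^{-x}\max(x+K,0)$ is bounded on $\mathbb R$. So in both cases the term is at most a constant times $V$, and $v_i'\le KV/(\varepsilon\nu_i)$.

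Also $|\delta u'|\le KV$, since $z_j\nu_j\le1$. As $\nu_i\ge\log(1/|z|)$, Gronwall's inequality for $V$ finishes the proof. ∎

*Proof of Theorem C.* Away from the face we use two standard consequences of Fenichel theory [Fe] and the fold theorem [KS]. They are set out in the proof of [BH, Theorem 4.2], and do not involve feeding.

- **(F1)** Let $p$ be a point of the drop. The transition from $\mathcal B$ to a section transverse to the drop at $p$ has bounded derivative, and its image shrinks to $p$.
- **(F2)** Let $Q$ be a compact subset of the layer basin of $\zeta(u_{\rm out})$. The flow carries a fixed neighbourhood of $Q\times\{u_{\rm out}\}$ into the interior of $\mathcal B$, by a map with derivative $O(e^{-c/\varepsilon})$.

In both cases the trajectories follow the corresponding singular orbits, and the transit times tend to those of the reduced flow on the branch.

Fix a small $\rho\le\rho_1$, and a point $p$ of the drop with $|z|<\rho$. Take any sequence $\varepsilon\to0$ and any initial points in $\mathcal B$. By (F1), they give an entering family with $a=0$. Theorem A gives $\tau_\varepsilon\to\tau_{\rm ex}$ and $u(\tau_\varepsilon)\to u_{\rm out}$. Since the sequence is arbitrary, these limits and those below are uniform on $\mathcal B$.

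Let $Q$ be the set of $z$ with $|z|=\rho$ whose backward layer orbit at $u_{\rm out}$ stays in $\{z\ge0:\ |z|\le\rho,\ z_D=0\text{ for }D\notin E\}$. It is compact, and by (C4′) it lies in the basin of $\zeta(u_{\rm out})$.

Every limit point of $z(\tau_\varepsilon)$ belongs to $Q$. Indeed, along a subsequence, $z(\tau_\varepsilon+\varepsilon t)$ converges on bounded intervals of $t\le0$ to a layer solution of norm at most $\rho$. Its components outside $E$ vanish, by Theorem A(a) and Lemma 5(b). So (F2) applies, and the return map $\Pi$ sends $\mathcal B$ into its interior. It is smooth because the section is transverse.

Near a given point of $\mathcal B$, write $\Pi$ as the map in (F1), followed by the flow for the *fixed* time $\tau_\varepsilon$ of that point, followed by the map in (F2).

On the middle piece $|z|\le K\rho\le1/e$, and $|z|\to0$ at each time in $(0,\tau_{\rm ex})$. So the integral in Lemma 8 tends to $0$, by bounded convergence. At entry, $z$ lies in a compact subset of the open orthant, so $V(0)\le K|(\delta z,\delta u)|$. At exit, $|(\delta z,\delta u)|\le KV$. The middle map therefore has derivative at most $e^{o(1)/\varepsilon}$, and

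$$\|D\Pi\|\le Ke^{(o(1)-c)/\varepsilon}\quad\text{on }\mathcal B .$$

Thus $\Pi$ is a contraction of the ball $\mathcal B$. This gives existence, uniqueness, attraction and the bound on the multipliers.

The turning points and the period follow from (F1), (F2) and Theorem A. During the face passage, limit points with $z\ne0$ can arise only at entry or at exit. At entry they lie on the drop, by (12). At exit they lie on rising orbits, by the argument used for $Q$. The orbit follows the whole branch segment, the drop and the face segment, and along any subsequence a further subsequence follows a whole rising orbit. This proves the last two statements. ∎
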